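\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
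\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem}

\begin{document}

\title[Relations for cluster-tilted algebras]{Relations for cluster-tilted
algebras of arbitrary representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relations of cluster-tilted algebras of any representation type
over an algebraically closed field. If the algebra has quiver $Q$ and comes
from the acyclic quiver $\Delta$, we show that a minimal set of relations, with
all coefficients equal to $1$, is obtained from exactly $|Q_1|-|\Delta_1|$
oriented cycles, and that fewer cycles never suffice. As a consequence we
decide when the description by shortest paths, known from finite type, is
valid, and we write down the relations in all tame cases.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of any characteristic, let $\Delta$
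be a finite connected quiver without oriented cycles, and let $\cC$ be the
cluster category of $K\Delta$ \cite{bmrrt}. A \emph{cluster-tilted algebra of
type $\Delta$} is an algebra $\G=\End_{\cC}(T)^{\op}$, where $T$ is a basic
cluster-tilting object \cite{bmr1}. Its quiver $Q$ has no loops or oriented
$2$-cycles and is mutation-equivalent to $\Delta$ \cite{bmr2}. We write $Q_0$
and $Q_1$ for the sets of vertices and arrows.

For $\G$ of finite representation type, Buan, Marsh and Reiten \cite{bmr3}
read off the relations from $Q$. Each arrow on an oriented cycle contributes
one minimal relation, formed from the shortest paths going back along it, and
the coefficients can be taken to be $\pm1$. In infinite type this rule fails,
even for quivers without multiple arrows. The aim of this paper is to find what
replaces it.

Oriented cycles are taken up to rotation. A cycle, oriented or not, is
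\emph{chordless} if it has at least three vertices, no vertex is repeated, and
no arrow joins two non-consecutive vertices. An oriented chordless cycle is
\emph{full} if none of its arrows has a parallel arrow. Thus $p$ is a
\emph{shortest path} for the arrow $\alpha$, in the sense of \cite{bmr3}, when
$\alpha p$ is a full cycle. A \emph{detour} of an arrow $\gamma\colon i\to j$
is a path $\pi\neq\gamma$ from $i$ to $j$ which is either an arrow or forms a
chordless cycle with $\gamma$. An oriented cycle is \emph{elementary} if it is
obtained from an oriented chordless cycle by replacing an arrow by a detour,
zero or more times. We will see that elementary cycles have no repeated
vertices. Let $\fr$ be the ideal of $KQ$ generated by the arrows. We prove the
following.

\begin{thmA}
Let $\G$ be a cluster-tilted algebra of type $\Delta$ with quiver $Q$, and put
$d=|Q_1|-|\Delta_1|$. There is a set $\cS$ of exactly $d$ elementary cycles
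with the properties below. Here $\rho_\alpha$ is the sum of the paths $p$ with
$\alpha p\in\cS$, and $I$ is the ideal of $KQ$ generated by the $\rho_\alpha$
for $\alpha\in Q_1$.
\begin{itemize}
\item[(a)] $\G\simeq KQ/I$. This remains true if the cycles in $\cS$ are given
arbitrary non-zero coefficients.
\item[(b)] The non-zero $\rho_\alpha$ form a basis of $I/(\fr I+I\fr)$.
\item[(c)] Every potential on $Q$ with Jacobian algebra $\G$ has at least $d$
terms.
\item[(d)] Attaching a disc to $Q$ along each cycle in $\cS$ gives a space
homotopy equivalent to the underlying graph of $\Delta$.
\end{itemize}
\end{thmA}

Whether a given set of elementary cycles presents $\G$ is decided by the rank
of an integer matrix, which is written down from $Q$ and the set alone
(Corollary \ref{test}). Often no computation is needed.

\begin{thmA}
Keep the above notation.
\begin{itemize}
\item[(a)] The quiver $Q$ has at most $d$ full cycles, and the sums of shortest
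paths are defining relations for $\G$ if and only if it has exactly $d$. This
is the case whenever no arrow of an oriented chordless cycle has a detour.
\item[(b)] Suppose that $Q$ contains just one pair $\{\gamma,\pi\}$ formed by
an arrow and a detour of it. Let $\gamma p_1,\dots,\gamma p_t$ be the oriented
chordless cycles through $\gamma$, in any order. Then $\cS$ can be taken to
consist of the full cycles not containing $\gamma$, together with the cycles in
the first $t$ entries of the list
\[
\begin{array}{ll}
\gamma p_1,\ \ \pi p_2,\ \ (\gamma+\pi)p_3
 &\text{if $\pi$ is an arrow (then $t\leq3$),}\\
\gamma p_1,\ \ (\gamma+\pi)p_2
 &\text{otherwise (then $t\leq2$).}
\end{array}
\]
\item[(c)] If $\Delta$ is Dynkin or extended Dynkin, then $Q$ contains at most
one such pair. So (a) and (b) give the relations in all these cases.
\end{itemize}
\end{thmA}

The finite type relations were shown to hold independently in \cite{ccs}. The
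rule of \cite{bmr3} was extended to minimal infinite type in \cite{brs}, and by
Barot and Trepode \cite{bt} to quivers without multiple arrows in which all
chordless cycles are oriented. The latter quivers have no detours, so their
result is a special case of ours. In tame type, explicit relations are known
for the quivers coming from surfaces \cite{abcp,lf}, and tame algebras in which
an arrow is parallel to another non-zero path are studied in \cite{ars}. In
general, Buan, Iyama, Reiten and Smith \cite{birs} proved that $\G$ is the
Jacobian algebra of a rigid potential and is determined by $Q$. Such a
potential is found by mutating from $\Delta$, or from the relations of a tilted
algebra \cite{abs,k}. Neither method controls its coefficients or its number of
terms.

The first theorem is modelled on Ringel's theorem that exceptional modules are
tree modules \cite{r}. It is proved by regarding the potentials of $\G$ as an
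open orbit, a point of view also taken in \cite{hz}, and finding a point of
smallest support in this orbit. For solvable groups such points are constructed
by Lapid \cite{la}; our group is solvable only if $Q$ has no multiple arrows.
The space in (d) is the canvas of Herschend and Iyama \cite{hi}.

We do not obtain a closed formula for $\cS$ in all wild cases, and we do not
know whether $\cS$ can always be chosen independently of the characteristic.
An example at the end shows that it cannot in general be chosen canonically.

\section{Preliminaries}

\subsection{Potentials and mutation}
We follow \cite{dwz}, where the ground field is arbitrary, but compose paths
from left to right. A \emph{potential} $W$ is a possibly infinite linear
combination of oriented cycles. Its \emph{Jacobian algebra} $\cP$ is the
completed path algebra modulo the closure $J$ of the ideal generated by the
cyclic derivatives $\partial_\alpha W$. Two potentials are \emph{right
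equivalent} if they differ by an automorphism of the completed path algebra
fixing the vertices; their Jacobian algebras are then isomorphic. The potential
is \emph{rigid} if every oriented cycle is cyclically equivalent to an element
of $J$. For $\cP$ finite dimensional this means that $\cP/[\cP,\cP]$ has
dimension $|Q_0|$. As $\G$ is the Jacobian algebra of a rigid potential
\cite{birs}, every potential on $Q$ with Jacobian algebra $\G$ is rigid.

Mutation of potentials is an involution on right equivalence classes and
preserves rigidity, and for rigid potentials it induces the usual mutation of
quivers \cite[5.7, 6.11, 7.1, 8.1]{dwz}. The only potential on $\Delta$ is
zero. This has the following well-known consequence.

\begin{lem}\label{unique}
Over any field, two rigid potentials on $Q$ are right equivalent.
\end{lem}

A \emph{labelling} of a potential in a group $\Pi$ is a map from the arrows to
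$\Pi$, such that the labels generate $\Pi$ and their product along each cycle
of the potential is $1$. The next proof uses graded mutation, as in \cite{ao}.

\begin{lem}\label{labels}
\begin{itemize}
\item[(a)] If a rigid potential on $Q$ has a labelling in $\Pi$, then $\Pi$ can
be generated by $|\Delta_1|$ elements.
\item[(b)] Some rigid potential on $Q$ has a labelling in $\ZZ^{\Delta_1}$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to show that if a rigid potential $W$ on a quiver without
$2$-cycles has a labelling in $\Pi$, then so has some representative of its
mutation at a vertex $k$.

The first stage of mutation adds an arrow $[\alpha\beta]$ for each path
$\alpha\beta$ through $k$, replaces each arrow $\alpha$ at $k$ by a reversed
arrow $\alpha^*$, and forms $[W]+\sum[\alpha\beta]\beta^*\alpha^*$. Give
$[\alpha\beta]$ the label of the path $\alpha\beta$, and $\alpha^*$ the inverse
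of the label of $\alpha$. This is a labelling.

The second stage \cite[4.6--4.8]{dwz} begins with a linear change of arrows
bringing the quadratic part to the form $\sum a_sb_s$, with distinct arrows
$a_s,b_s$. This part pairs arrows with inverse labels, so the change can be made
among arrows with equal labels. Next one applies a convergent sequence of
substitutions $a_s\mapsto a_s-v_s$, $b_s\mapsto b_s-u_s$, where $v_sb_s$ and
$a_su_s$ are sums of terms of the current potential. These respect labels.
Finally the $a_s$ and $b_s$ are deleted. Every $2$-cycle contains an arrow
$[\alpha\beta]$, so the deleted labels lie in the subgroup generated by the
labels of the arrows at $k$. Those arrows are not deleted, so the remaining
labels generate $\Pi$.
\end{proof}

\subsection{The grading of a cluster-tilted algebra}
Write $\cC=\cD/F$, where $\cD$ is the bounded derived category of $K\Delta$ and
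$F=\tau^{-1}[1]$. We may represent $T$ by a tilting module over a hereditary
algebra with derived category $\cD$ \cite{bmrrt}. Then
$\G=\bigoplus_n\Hom_{\cD}(T,F^nT)$ is graded. It has the tilted algebra
$C=\End_{\cD}(T)^{\op}$ in degree $0$, the bimodule $\Ext^2_C(DC,C)$ in degree
$1$, and nothing else \cite{abs}. The quiver $Q$ consists of the acyclic quiver
of $C$, in degree $0$, and an arrow $\alpha_\rho$ of degree $1$ opposite to each
relation $\rho$ in a minimal system for $C$. For $W_0=\sum\alpha_\rho\rho$ we
have $\G\simeq KQ/(\partial W_0)$ as graded algebras \cite[6.12]{k}, where
$(\partial W)$ denotes the ideal of $KQ$ generated by the $\partial_\alpha W$.
Moreover, each finite dimensional $\G$-module has the form
$\Hom_{\cC}(T,X)=\bigoplus_n\Hom_{\cD}(T,F^nX)$ \cite{bmr1}. We record what we
need.

\begin{prop}\label{grading}
There is a grading $\deg\colon Q_1\to\{0,1\}$ in which all oriented cycles have
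positive degree, and a rigid potential $W_0$, homogeneous of degree $1$, such
that $\G\simeq KQ/(\partial W_0)$ and every finite dimensional module over this
graded algebra is gradable.
\end{prop}

We fix this grading. There are finitely many paths of each degree. So if $W$ is
homogeneous, its Jacobian algebra is the product of the homogeneous components
of $KQ/(\partial W)$, and the two algebras agree as soon as one of them is
finite dimensional.

\section{Detours}

In this section we recognize the cycles of degree $1$ from the shape of $Q$.

\begin{lem}\label{balance}
\begin{itemize}
\item[(a)] Parallel arrows have the same degree. On a non-oriented chordless
cycle, the arrows in the two directions have the same total degree.
\item[(b)] An oriented chordless cycle has degree $1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The full subquiver $Z$ on the vertices concerned has no oriented cycle.
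Hence every path occurring in some $\partial_\alpha W_0$ has a vertex outside
$Z$, and $KZ$ is a factor algebra of $\G$. Put $K$ at each vertex of $Z$ and the
identity on each arrow. This module is gradable, so there are integers $h_i$
with $\deg\alpha=h_j-h_i$ for each arrow $\alpha\colon i\to j$ of $Z$.

(b) Let $c$ be the cycle. Some term of $W_0$ has all its vertices on $c$, since
otherwise $J$ vanishes on restriction to these vertices, contrary to rigidity.
By (a), the degree of this term is a positive multiple of $\deg c$. So
$\deg c=1$.
\end{proof}

\begin{lem}\label{compare}
Let $\pi$ be a path of length at least two, without repeated vertices, parallel
to an arrow $\gamma$. Suppose that no proper subpath of length at least two is
parallel to an arrow. Then $\deg\pi\geq\deg\gamma$, with equality if and only
if $\pi$ is a detour of $\gamma$.
\end{lem}

\begin{proof}
A detour has the degree of $\gamma$ by Lemma \ref{balance}. Write
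$\pi\colon x_0\to\cdots\to x_m$. Choose $0=s_0<\dots<s_l=m$, with $l\geq2$
minimal, such that $x_{s_k}$ and $x_{s_{k+1}}$ are joined by an arrow for all
$k$. If $s_{k+1}=s_k+1$ we use the arrow of $\pi$, and call it forward.
Otherwise we use an arrow $\eta$, which must go from $x_{s_{k+1}}$ to
$x_{s_k}$, and call it backward. These arrows form a chordless cycle with
$\gamma$.

A backward arrow $\eta$ closes a subpath of $\pi$ to an oriented cycle, so this
subpath has degree at least $1-\deg\eta$. Let $f$ and $g$ be the total degrees
of the forward and backward arrows, and let $b$ be the number of backward
arrows. Then $\deg\pi\geq f-g+b$. If $b<l$, the chordless cycle is not oriented
and $f-g=\deg\gamma$. If $b=l\geq2$, it is oriented and $f-g=\deg\gamma-1$.
Hence $\deg\pi>\deg\gamma$ unless $b=0$, in which case $\pi$ is a detour.
\end{proof}

Call a path an \emph{expansion} of the arrow $\gamma$ if it is obtained from
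$\gamma$ by replacing an arrow by a detour, zero or more times.

\begin{prop}\label{elementary}
\begin{itemize}
\item[(a)] A path parallel to an arrow $\gamma$ has degree at least
$\deg\gamma$, with equality if and only if it is an expansion of $\gamma$.
\item[(b)] An oriented cycle has degree $1$ if and only if it is elementary.
Such a cycle has no repeated vertices.
\end{itemize}
\end{prop}

\begin{proof}
Expansions and elementary cycles have the stated degrees by Lemma
\ref{balance}. For the rest we use induction on length.

(a) The case of an arrow is Lemma \ref{balance}. Removing a closed subpath
lowers the degree strictly, so assume that no vertex is repeated. Among the
subpaths of length at least two which are parallel to an arrow, take one of
minimal length, and replace it by that arrow. By Lemma \ref{compare} the degree
does not increase, and it is unchanged only if the subpath is a detour.

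(b) A cycle with a repeated vertex splits into two oriented cycles, so it has
degree at least $2$. If a cycle of degree $1$ is not chordless, some subpath of
length at least two is parallel to an arrow. Make the same replacement as in
(a). The new oriented cycle has positive degree, so it has degree $1$ and the
subpath is a detour.
\end{proof}

\section{Open orbits}

In this section we prove the fact about group actions which will produce the
set $\cS$. Groups are smooth linear algebraic groups over $K$. We write $\rk G$
for the dimension of a maximal torus, and $\fg=\Lie G$. A point $x$ of a smooth
irreducible $G$-variety is \emph{generic} if the orbit map has surjective
differential. Then $Gx$ is the unique open orbit, the stabilizer $G_x$ is
smooth as a group scheme, and $Gx\simeq G/G_x$. For general facts on algebraic
groups we refer to \cite{bo}.

\begin{lem}\label{special}
Let a connected reductive group $H$ act by affine maps on an affine space $N$.
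If there is a generic point $y$ with $H_y$ connected and solvable, then the
derived group of $H$ is a direct product of groups $\SL_n$ and $\Symp_{2l}$.
\end{lem}

\begin{proof}
By Grothendieck's classification of special groups \cite{gr} (see also
\cite{hu}), the conclusion holds if every $H$-torsor $E$ over every field
$L\supseteq K$ is trivial. The twist $(E\times N)/H$ is an affine space over
the infinite field $L$, so its open subset $E/H_y$ has an $L$-point. The fibre
of $E$ over this point is an $H_y$-torsor. It is trivial, since $H_y$ is an
iterated extension of additive and multiplicative groups.
\end{proof}

Let $H\subseteq\GL(N)$ be an irreducible closed subgroup isomorphic to $\SL_n$
or $\Symp_{2l}$. We call it \emph{linear} if $H=\SL(N)$, \emph{symplectic} if
$H=\Symp(N)$ and $\dim N\geq4$, and \emph{non-standard} otherwise. We use two
published classifications concerning non-standard groups.

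First, L\"ubeck's tables \cite{lu} give $\dim N\geq4,6,10,10$ for
$\SL_2,\SL_3,\SL_4,\Symp_4$, then $\dim N\geq n(n-1)/2$ for $\SL_n$ with
$n\geq5$, and $\dim N\geq2l^2-l-2$ for $\Symp_{2l}$ with $l\geq3$. (Apart from
the natural modules and their duals, smaller simple modules do not give closed
embeddings.) Hence
\begin{equation}\label{small}
\dim H\leq3\dim N-6,\qquad\text{and $\dim N\geq6$ unless $H\simeq\SL_2$.}
\end{equation}

Second, suppose that $H$ has a dense orbit on the Grassmannian $\Gr(k,N)$, where
$1\leq k\leq\frac12\dim N$. By Guralnick and Lawther
\cite[Tables 1.1, 1.2, 1.5]{gl}, the stabilizer in the adjoint group of a point
of this orbit is not solvable, or else is finite and non-trivial. Up to duality,
the first alternative occurs for
\[
(N,k)=(S^2K^n,1),\ (\Lambda^2K^n,1),\ (\Lambda^2K^n,2),\ (\Lambda^2K^5,3),\
(\Lambda^3K^7,1),\ (\Lambda^3K^8,1),
\]
with $n$ odd, and for $\Symp_6$ with highest weight $\omega_3$ and $k=1$. The
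second occurs for $(S^3K^2,1)$, $(S^2K^3,2)$, $(\Lambda^2K^5,4)$, and, with
$k=1$, for the $16$-dimensional module of $\SL_4$ in characteristic $3$ and the
tensor product of $K^n$ with a Frobenius twist of itself or of its dual.

The next proof uses the castling transformation of Sato and Kimura \cite{sk}.

\begin{lem}\label{dimtwo}
Let $H\subseteq\GL(N)$ be a closed connected irreducible subgroup. If $N$ has a
generic point $y$ with $H_y$ connected and solvable, then $\dim N\leq2$.
\end{lem}

\begin{proof}
Take a counterexample with $\dim N$ minimal. The scalars preserve the open
orbit, so the stabilizer of $y$ in $H\times K^*$ is an extension of $K^*$ by
$H_y$. We may therefore assume that $H$ contains the scalars. Being irreducible,
$H$ is reductive. By Lemma \ref{special} its derived group is
$H_1\times\dots\times H_m$, acting on $N=N_1\otimes\dots\otimes N_m$, where
each $H_i\subseteq\GL(N_i)$ is linear, symplectic or non-standard. The
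scheme-theoretic centre of this product embeds in the scalars, so the centres
of the $H_i$ have pairwise coprime orders. In particular, at most one $H_i$ is
symplectic or isomorphic to $\SL_2$. Put $n_i=\dim N_i$, $h_i=\dim H_i$,
$M_i=\bigotimes_{j\neq i}N_j$ and $e_i=\dim M_i$.

Suppose that $H_i$ is linear. We claim that $2n_i\leq e_i$. We have $m\geq2$,
since a vector stabilizer in $\GL_n$ is not solvable for $n\geq3$. Also
$n_i<e_i$, since otherwise $\GL(N_i)$ is transitive on the tensors of maximal
rank and $H_y$ maps onto the adjoint group $A$ of $\prod_{j\neq i}H_j$. The
tensors of rank $n_i$ in $N_i\otimes M_i$ form a principal $\GL(N_i)$-bundle
over $\Gr(n_i,M_i)$. So $A$ has a generic point in this Grassmannian, with
stabilizer $H_y$. As $\Gr(n_i,M_i)=\Gr(e_i-n_i,M_i^*)$, the space
$K^{e_i-n_i}\otimes M_i^*$ is another counterexample. Minimality gives the
claim.

Suppose that $H_i$ is symplectic. Then $n_i\leq e_i+1$. For otherwise a general
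tensor lies in $Y\otimes M_i$ for a subspace $Y$ such that $Y^\perp$ contains a
hyperbolic plane, and it is fixed by the group $\SL_2$ of that plane.

Now order the factors so that $n_1\geq\dots\geq n_m$, and put $e=e_1$. Since
there is an open orbit,
\begin{equation}\label{count}
n_1e-h_1\leq1+h_2+\dots+h_m.
\end{equation}

Let $m\geq3$, and write $e=n_2q$. Then $n_2\geq3$ and $q\geq2\cdot3^{m-3}$. We
have $n_1e-h_1\geq n_2e-n_2^2+1$. For $H_1$ linear this follows from
$n_2\leq n_1\leq e/2$. For $H_1$ symplectic it follows from
$n_2\leq n_1\leq e+1$ and $n_2\leq e-2$, as the concave function
$te-t(t+1)/2$ has equal values at $e-2$ and $e+1$. For $H_1$ non-standard,
\eqref{small} gives the stronger bound $n_2(e-3)+6$. So \eqref{count} yields
$n_2^2(q-1)<(m-1)n_2^2$, which forces $m=3$ and $q=2$. Thus $H_3=\SL_2$, no
factor is symplectic, and $e=2n_2$. If $H_1$ is non-standard, \eqref{count}
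gives $n_2^2-3n_2+3\leq0$, which is false. If $H_1$ is linear, then $n_1=n_2$
and $h_2\geq n_2^2-3>3n_2-6$. So $H_2$ is linear too, contradicting coprimality.

Let $m=2$, with $H_2$ not linear. By the claim, $H_1$ is not linear either. If
$H_1$ is symplectic, then $H_2$ is non-standard, $n_2\geq6$ and
$n_1\in\{n_2,n_2+1\}$. Here \eqref{count} gives $(n_2+1)(n_2-2)/2\leq3n_2-5$,
which is false. If $H_1$ is non-standard, \eqref{count} gives
$n_1(n_2-3)+5\leq h_2$. For $H_2$ non-standard this implies
$n_2^2-6n_2+11\leq0$, which is false. For $H_2$ symplectic we have
$n_1\geq\max(6,n_2)$ and $h_2=n_2(n_2+1)/2$, and the inequality fails both for
$n_2=4$ and for $n_2\geq6$.

It remains that $m=1$, or that $m=2$ with $H_2$ linear. Then $2e\leq n_1$, so
$H_1$ is non-standard. Its adjoint group has a dense orbit on $\Gr(e,N_1)$ with
connected solvable stabilizer. This contradicts the result of \cite{gl} quoted
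above.
\end{proof}

\begin{prop}\label{sparse}
Let $G$ be connected, and let $V$ be a finite dimensional $G$-module with a
generic point $x$ such that $G_x$ is connected. Let $\TT$ be a maximal torus
and $\cB$ a basis of $V$ consisting of weight vectors. Then $Gx$ contains a
linear combination of at most $\rk G-\rk G_x$ elements of $\cB$.
\end{prop}

\begin{proof}
We prove a more general statement, in which $x$ need not be generic. A
\emph{tower} at $x$ consists of subspaces
$V=V_0\supseteq\dots\supseteq V_r$ and closed connected subgroups
$G=G_0\supseteq\dots\supseteq G_r$ such that, for $i<r$,
\[
G_iV_{i+1}=V_{i+1},\qquad G_{i+1}=\{g\in G_i\mid gx\in x+V_{i+1}\},\qquad
\fg_ix+V_{i+1}=V_i.
\]
Put $A_i=x+V_i$. Then $G_i$ acts on the affine space $A_i/V_{i+1}$, and
$A_{i+1}$ is a generic point with stabilizer $G_{i+1}$. We may replace $x$ by
any point of $A_r$, and we may translate a tower by an element of $G$.
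Induction on $r$ gives, for $z\in A_r$,
\begin{equation}\label{tower}
\fg z+V_r=V,\qquad\{X\in\fg\mid Xz\in V_r\}=\fg_r,\qquad G_z\subseteq G_r.
\end{equation}
So $G\times A_r\to V$ is smooth, and its image $\Omega$ is open.

We claim that $\Omega$ contains a linear combination of at most
$\rk G-\rk G_r$ elements of $\cB$. The proposition is the case $r=1$, $V_1=0$.
We use induction on $\dim V/V_r$. If this is zero, then $0\in\Omega$.

\emph{Step 1.} Let $S$ be a maximal torus of $G_r$. It has a fixed point in
$A_r$, which we take as $x$, and after a translation $S\subseteq\TT$. The
centralizers $Z_{G_i}(S)$ are connected, with Lie algebras $\fg_i^S$. Together
with the spaces $V_i^S$ they form a tower. The ranks are unchanged,
$\cB\cap V^S$ is a basis of $V^S$, and $\dim V^S/V_r^S\leq\dim V/V_r$. It
suffices to treat this tower. So we assume that $S$ is central in $G$ and acts
trivially on $V$, and still that $V_r\neq V$.

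\emph{Step 2.} Omit repeated terms. If a $G_{r-1}$-submodule $V'$ lies strictly
between $V_r$ and $V_{r-1}$, insert it, with the group
$G'=\{g\in G_{r-1}\mid gx\in x+V'\}$. We have $\fg'x+V_r=V'$. The group $G'$ is
connected, because $G_r$ is connected and $G'/G_r$ is open in $(x+V')/V_r$. So
we again have a tower. Repeating this, we may assume that $V_{r-1}/V_r$ is a
simple module for $H=G_{r-1}$. Put $N=A_{r-1}/V_r$.

The unipotent radical $R$ of $H$ acts on $N$ by translations. These form a
closed connected subgroup of $V_{r-1}/V_r$ whose tangent space is a submodule.
So $R$ acts transitively or trivially. In the first case $\Omega=GA_{r-1}$, and
$H=RG_r$ has the same rank as $G_r$. The claim then follows by induction from
the \emph{shortened tower}, obtained by omitting $V_r$ and $G_r$.

\emph{Step 3.} Assume that $R$ acts trivially. The reductive group
$\bar H=H/RS$ acts on $N$, and has a generic point whose stabilizer $G_r/RS$ is
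connected and unipotent. As $\bar H\neq1$, we have $\rk H>\rk G_r$. By Lemma
\ref{special}, the scheme-theoretic centre $Z$ of $\bar H$ is non-trivial. It
is diagonalizable, so it has a fixed point in $N$, and it acts on
$V_{r-1}/V_r$ through a character. This character is non-trivial, since
otherwise $Z$ would act trivially on $N$ and lie in a unipotent group. Hence
the fixed point of $Z$ is unique, and is fixed by $H$. We take it as the origin
of $N$. By Lemma \ref{dimtwo} we have $\dim N\leq2$, so the image of $H$ in
$\GL(N)$ is $\GL_1$, $\SL_2$ or $\GL_2$. In each case $H$ is transitive on
$N\setminus\{0\}$, and a maximal torus of $H$ fixes only $0$.

\emph{Step 4.} Apply induction to the shortened tower. After a translation we
get a point $z\in A_{r-1}$ in the span of a set $\cE\subseteq\cB$ with
$|\cE|\leq\rk G-\rk H$. Its stabilizer in $\TT$ has dimension at least
$\rk H$, and lies in $H$ by \eqref{tower}. So $z$ is fixed by a maximal torus
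of $H$, and maps to $0$ in $N$. Using \eqref{tower} for the shortened tower, we
get $\fg z\cap V_{r-1}=\fg_{r-1}z\subseteq V_r$. Hence there is some $b\in\cB$
outside $\fg z+V_r$.

As $G\times A_{r-1}\to V$ is smooth, we can write $z+tb=g(t)z(t)$ over
$K[[t]]$, with $g(t)$ in $G$, $z(t)$ in $A_{r-1}$, $g(0)=1$ and $z(0)=z$. Then
$z'(0)\notin V_r$, so $z(t)$ has non-zero image in $N$. By Step 3, the generic
point of the line $z+Kb$ lies in $\Omega$. So $\Omega$ meets the span of
$\cE\cup\{b\}$, and this set has at most $\rk G-\rk G_r$ elements.
\end{proof}

\section{Minimal relations}

We now return to the algebra $\G$, with $d=|Q_1|-|\Delta_1|$. Let $V$ be the
vector space with basis the elementary cycles. By Proposition \ref{elementary}
it is the space of potentials of degree $1$. Let $G$ be the group of graded
automorphisms of $KQ$ fixing the vertices. An element of $G$ sends each arrow
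to a linear combination of its expansions, the only condition being that the
induced map on $\fr/\fr^2$ is invertible. So $G$ is a connected algebraic
group, an extension of a product of general linear groups by a unipotent
group. The group $\TT=(K^*)^{Q_1}$ which rescales the arrows is a maximal
torus. An elementary cycle is a weight vector in $V$, and its weight is its
class in $H_1(Q,\ZZ)\subseteq\ZZ^{Q_1}$. For $W\in V$, the space $\fg W$ is
spanned by the potentials $\pi\,\partial_\gamma W$, with $\pi$ an expansion of
$\gamma$. Put $\cO=GW_0$.

\begin{lem}\label{orbit}
For $W\in V$ the following are equivalent: $W\in\cO$;
$KQ/(\partial W)\simeq\G$; $W$ is rigid; $W$ is generic.
\end{lem}

\begin{proof}
By Section 1, the first condition implies the second and the second implies the
third. Let $W$ be rigid and $c$ elementary. Taking components of degree $1$ in
the definition of rigidity gives $c=\sum u_\gamma\partial_\gamma W$ up to
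rotation, with $u_\gamma$ parallel to $\gamma$ and of the same degree. So $W$ is
generic. In particular $\cO$ is the open orbit, and it contains all generic
points.
\end{proof}

\begin{lem}\label{lowest}
Let $W$ be a rigid potential on $Q$ over a field $L\supseteq K$. Then its
component of degree $1$ lies in $G(L)W_0$.
\end{lem}

\begin{proof}
By Lemma \ref{unique} we have $W=\varphi(W_0)$ for an automorphism $\varphi$
over $L$. By Proposition \ref{elementary}, all terms of $\varphi(\gamma)$ have
degree at least $\deg\gamma$. Let $g(\gamma)$ be the sum of those of degree
$\deg\gamma$. Then $g$ has the same linear part as $\varphi$, so $g\in G(L)$,
and $gW_0$ is the component of degree $1$ of $W$.
\end{proof}

\begin{prop}\label{stabilizer}
The stabilizer of $W_0$ in $G$ is connected and has rank $|\Delta_1|$.
\end{prop}

\begin{proof}
Let $L=K(V)$, and let $W\in V(L)$ be the potential whose coefficients are the
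coordinate functions. Over an algebraic closure $\bar L$ it lies in the open
orbit, so $LQ/(\partial W)\otimes_L\bar L\simeq\G\otimes_K\bar L$. Hence $W$ is
rigid over $L$, and $W\in G(L)W_0$ by Lemma \ref{lowest}. This means that the
orbit map $G\to\cO$ has a section over a non-empty open set $U$. The preimage
of $U$ is isomorphic to $U\times G_{W_0}$, and is open in the irreducible
variety $G$. So $G_{W_0}$ is connected.

A maximal torus of $G_{W_0}$ is conjugate to a torus $S\subseteq\TT$ fixing a
potential in $\cO$. The weights of the arrows give a labelling of this
potential in the character group of $S$. So $\dim S\leq|\Delta_1|$ by Lemma
\ref{labels}(a). Conversely, Lemma \ref{labels}(b) gives a subtorus of $\TT$ of
dimension $|\Delta_1|$ fixing a rigid potential. It also fixes the component of
degree $1$, which lies in $\cO$ by Lemma \ref{lowest}.
\end{proof}

\begin{prop}\label{minimal}
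Suppose that $\cO$ meets the span of a set $\cS$ of at most $d$ elementary
cycles.
\begin{itemize}
\item[(a)] We have $|\cS|=d$, the cycles in $\cS$ are linearly independent in
$H_1(Q,\ZZ)$, and every $W=\sum_{c\in\cS}\lambda_cc$ with all $\lambda_c\neq0$
lies in $\cO$.
\item[(b)] For such $W$ and $I=(\partial W)$, the non-zero $\partial_\alpha W$
form a basis of $I/(\fr I+I\fr)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $S\subseteq\TT$ be the largest torus fixing all cycles in $\cS$. It
fixes a point of $\cO$, so $\dim S\leq|\Delta_1|$ by Proposition
\ref{stabilizer}. Hence the weights of these cycles span a lattice of rank at
least $d$. So there are $d$ of them and they are independent. By the same
argument $\cO$ does not meet the span of a proper subset of $\cS$. Finally,
$\TT$ is transitive on the combinations with non-zero coefficients.

(b) The derivatives span $I/(\fr I+I\fr)$, and we may consider each pair of
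vertices separately. Let $\alpha_1,\dots,\alpha_b$ be the arrows $i\to j$, and
put
\[
Y=\Bigl\{y\in K^b\Bigm|\sum_ky_k\,\partial_{\alpha_k}W\in\fr I+I\fr\Bigr\}.
\]
The space $Y$ contains the $k$-th unit vector whenever $\alpha_k$ does not occur
in $W$. So it suffices to find $\dim Y$ arrows $i\to j$ which do not occur.

Let $E$ be an idempotent matrix with column space $Y$. Let $X\in\fg$ be the
derivation sending $\alpha_k$ to $\sum_lE_{kl}\alpha_l$ and the other arrows to
$0$. Up to rotation,
\[
XW=\sum_l\alpha_l\sum_kE_{kl}\,\partial_{\alpha_k}W
=\sum_{\beta\in Q_1}u_\beta\,\partial_\beta W,
\]
where $u_\beta\in\fr^2$ is parallel to $\beta$ and of the same degree.
Subtracting the derivation $\beta\mapsto u_\beta$ from $X$, we get an element of
$\Lie G_W$ which acts on $\fr/\fr^2$ as $X$ does. Its semisimple part has the
same property, and lies in the Lie algebra of a torus of $G_W$
\cite[11.8]{bo}. By (a), $S$ is a maximal torus of $G_W$. After conjugation we
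therefore have an element of $\Lie S$ with eigenvalue $1$ on exactly $\dim Y$
of the arrows $i\to j$, and eigenvalue $0$ on all other arrows. It annihilates
each cycle in $\cS$. Such a cycle contains at most one arrow $i\to j$, so it
contains none of these $\dim Y$ arrows.
\end{proof}

\section{Main results}

We can now prove the theorems stated in the introduction.

\begin{thm}\label{main}
Let $\G$ be a cluster-tilted algebra of type $\Delta$ with quiver $Q$, and put
$d=|Q_1|-|\Delta_1|$. There is a set $\cS$ of exactly $d$ elementary cycles
such that the following hold for $W=\sum_{c\in\cS}\lambda_cc$ and
$I=(\partial W)$, for any non-zero scalars $\lambda_c$.
\begin{itemize}
\item[(a)] $\G\simeq KQ/I$.
\item[(b)] The non-zero $\partial_\alpha W$ form a basis of $I/(\fr I+I\fr)$.
\item[(c)] Every potential on $Q$ with Jacobian algebra $\G$ has at least $d$
terms.
\item[(d)] The space $X$ obtained by attaching a disc to $Q$ along each cycle
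in $\cS$ is homotopy equivalent to the underlying graph of $\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{orbit} and Proposition \ref{stabilizer} we can apply Proposition
\ref{sparse} to $W_0\in V$, with the basis of elementary cycles. It gives a set
$\cS$ as in Proposition \ref{minimal}, and (a) and (b) follow.

A potential with Jacobian algebra $\G$ is rigid. If it has $s$ terms, it has a
labelling in the quotient of $\ZZ^{Q_1}$ by the classes of these terms, a group
of rank at least $|Q_1|-s$. So Lemma \ref{labels}(a) gives (c).

For (d), let $\Pi$ be the group with generators $Q_1$ and relators $\cS$. By
Lemma \ref{labels}(a) it can be generated by $|\Delta_1|$ elements. A group
with $n+d$ generators and $d$ relators which can be generated by $n$ elements
is free, by a theorem of Magnus \cite{m}. Now $\Pi$ is the fundamental group of
$X$ with all vertices identified, so $\pi_1(X)$ is a free factor of $\Pi$, and
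is free. A finite connected $2$-complex with free fundamental group is homotopy
equivalent to a wedge of circles and $2$-spheres \cite[3.3]{w}. There are no
$2$-spheres, as $H_2(X,\ZZ)=0$ by Proposition \ref{minimal}(a). Finally, $X$
and $\Delta$ have the same Euler characteristic.
\end{proof}

The set $\cS$ can be found without knowing $T$ or a sequence of mutations: one
takes a smallest set passing the following test, which is part of Lemma
\ref{orbit}.

\begin{cor}\label{test}
Let $W$ be the sum of a set of elementary cycles. Then
$\G\simeq KQ/(\partial W)$ if and only if every elementary cycle is a linear
combination of the potentials $\pi\,\partial_\gamma W$, where $\gamma$ is an
arrow and $\pi$ is an expansion of $\gamma$.
\end{cor}

This is a rank condition on an integer matrix. Thus the possible sets $\cS$
depend only on $Q$ and the characteristic, and a set which works in
characteristic zero works in all but finitely many characteristics.

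Next we compare with the rule from finite type. Let $\cF$ be the set of full
cycles. The derivative of $W_{\cF}=\sum_{c\in\cF}c$ with respect to $\alpha$ is
the sum of the shortest paths for $\alpha$.

\begin{thm}\label{shortest}
Every set $\cS$ as in Theorem \ref{main} contains $\cF$. We have
$\G\simeq KQ/(\partial W_{\cF})$ if and only if $|\cF|=d$. This holds if no
arrow of an oriented chordless cycle has a detour.
\end{thm}

\begin{proof}
Let $c\in\cF$. If $c$ occurs in $gc'$, with $g\in G$ and $c'$ elementary, then
all vertices of $c'$ lie on $c$, so $c'=c$. Hence the potentials in which $c$
does not occur form a $G$-stable hyperplane, which cannot meet $\cO$. So
$\cF\subseteq\cS$, and the second statement follows from Theorem
\ref{main}(a) and (c). Under the last hypothesis every elementary cycle is
full, so $\cS=\cF$.
\end{proof}

\begin{thm}\label{onepair}
Suppose that $Q$ contains just one pair $\{\gamma,\pi\}$ formed by an arrow and
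a detour of it. Let $\gamma p_1,\dots,\gamma p_t$ be the oriented chordless
cycles through $\gamma$, and let $\cF'$ be the set of full cycles not
containing $\gamma$. If $\pi$ is an arrow, then $t\leq3$; put
$(w_1,w_2,w_3)=(\gamma,\pi,\gamma+\pi)$. Otherwise $t\leq2$; put
$(w_1,w_2)=(\gamma,\gamma+\pi)$. Then Theorem \ref{main} holds for the set of
cycles occurring in
\[
\sum_{c\in\cF'}c+\sum_{k=1}^tw_kp_k.
\]
\end{thm}

\begin{proof}
The elementary cycles are those in $\cF'$ and the cycles $\gamma p_k$ and
$\pi p_k$. By Theorems \ref{main} and \ref{shortest}, $\cO$ contains a potential
$\sum_{c\in\cF'}c+\sum_kv_kp_k$ with $d$ terms, where
$v_k\in\{0,\gamma,\pi,\gamma+\pi\}$. The group $G$ rescales the cycles in
$\cF'$ and the paths $p_k$. It acts on the plane $K\gamma\oplus K\pi$ as
$\GL_2$ if $\pi$ is an arrow, and as the full stabilizer of the line $K\pi$
otherwise. Since $\cO$ is open, the $v_k$ are non-zero and pairwise
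non-proportional, and in the second case none lies in $K\pi$. This gives the
bounds on $t$. It also shows that some element of $G$ sends each $v_k$ to a
non-zero multiple of $w_k$, and that this does not increase the total number of
terms. So Proposition \ref{minimal} applies to the stated set, and hence so
does the proof of Theorem \ref{main}.
\end{proof}

\begin{cor}\label{tame}
If $\Delta$ is Dynkin or extended Dynkin, then $Q$ contains at most one pair
formed by an arrow and a detour of it. Hence the relations of $\G$ are given by
Theorem \ref{shortest} or Theorem \ref{onepair}, in the same way in all
characteristics.
\end{cor}

\begin{proof}
Let $Z$ be the full subquiver on the vertices of such a pair. As in Lemma
\ref{balance}, $KZ$ is a factor algebra of $\G$. It has infinite representation
type, so $\Delta$ is not Dynkin \cite{bmr1}.

For $\Delta$ extended Dynkin we use a theorem of Seven \cite{s}. There is a
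positive semidefinite symmetric matrix $(a_{ij})$ of corank one, such that
$a_{ii}=2$, the number of arrows between $i\neq j$ is $|a_{ij}|$, and each
non-oriented chordless cycle has an even number of edges with $a_{ij}>0$. After
changing signs of basis vectors, its restriction to $Z$ is the generalized
Cartan matrix of $Z$. By semidefiniteness, $Z$ has no arrows besides those of
the pair, and there is a radical vector whose support is the vertex set of $Z$.
Since the corank is one, this determines $Z$, and hence the pair.
\end{proof}

We end with an example. Let $Q$ have the seven arrows occurring in the paths
\[
\gamma\colon1\to2,\qquad\pi\colon1\to3\to2,\qquad
p_1\colon2\to4\to1,\qquad p_2\colon2\to5\to1.
\]
Mutating at $4$, $5$ and $1$ gives a quiver of type $\widetilde D_4$, so $d=3$.
The only full cycles are $\gamma p_1$ and $\gamma p_2$, so the shortest paths
do not give the relations. By Theorem \ref{onepair} we may take
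$\cS=\{\gamma p_1,\gamma p_2,\pi p_2\}$, or the set obtained from it by
interchanging the vertices $4$ and $5$. No potential with Jacobian algebra $\G$
is invariant under this interchange. Indeed, its component of degree $1$ would
lie in $\cO$ by Lemma \ref{lowest}, and would have $v_1=v_2$ in the notation of
the proof of Theorem \ref{onepair}. So any rule which assigns a potential to the
quiver of a cluster-tilted algebra has to involve a choice.

\end{document}
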